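\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\bK}{\overline K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rdim}{rdim}

\title{On the least genus of a curve with a given gerbe of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
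\maketitle

\begin{abstract}
We bound the genus needed to realize a finite gerbe, over any field, as the gerbe of models of a curve. For gerbes of given order, the bound is polynomial in the index and in the representation dimension. This answers a problem of Bragg and Lieblich. We also show that a group of order $N$ with $d$ generators is the automorphism group of a curve over $\QQ$ of genus $N^{O(d)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article estimates how large a curve has to be when its automorphisms and its obstruction to descent are prescribed.

The models of a curve of genus at least $2$ form a finite gerbe over its field of moduli, namely its residual gerbe in the moduli stack. Given a finite (that is, Deligne--Mumford) gerbe $\cG$ over a field $K$, let $\gamma(\cG)$ be the least genus $\ge2$ of a curve with field of moduli $K$ and gerbe of models $\cG$. Three simpler invariants are attached to $\cG$:
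\begin{itemize}
\item its \emph{order} $N$, the order of its geometric inertia group $G$;
\item its \emph{index} $\ind\cG$, the gcd of the degrees of the finite extensions of $K$ over which it has a point;
\item its \emph{representation dimension} $\rdim\cG$, the least rank of a faithful vector bundle on it.
\end{itemize}

Curves with prescribed automorphism group were constructed by Madden and Valentini \cite{MV} over algebraically closed fields, and by Bragg \cite{Bragg} over all fields. Bragg and Lieblich then proved that $\gamma(\cG)$ is always finite. In \cite[\S1.1]{BL} they pose the problem of bounding it in terms of the invariants above, and they observe that the bound given by their construction is at least doubly exponential in $\rdim\cG$. We know of no better general bound in the literature.

Throughout, logarithms are in base $2$, and $c$ denotes an absolute constant whose value may change from line to line. We prove the following two theorems.

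\begin{theorem}\label{th:groups}
Let $K$ be a field and $G$ a group of order $N\ge2$ generated by $d$ elements. There is a smooth projective geometrically connected $K$-curve $X$ with $\Aut_K(X)=\Aut_{\bK}(X)\simeq G$ whose genus is at most $N^{cd}$ in characteristic zero, and at most $N^{cd\log(2d)}$ in positive characteristic.
\end{theorem}

For simple groups this is polynomial in $N$. By comparison, for $G=\mathrm{PSL}_2(\FF_{2^a})$ over $\QQ$, the representation dimension alone is at least $2^a-1$, which is about $N^{1/3}$.

\begin{theorem}\label{th:gerbes}
Let $\cG$ be a finite gerbe of order $N$ over any field $K$, and put $B(N)=2^{c(\log 2N)^5}$. Let $Z$ be the largest central subgroup of $G$ whose order is invertible in $K$.
\begin{enumerate}
\item If $\cG$ has a $K$-point, or if $Z$ is trivial, then $\gamma(\cG)\le B(N)$.
\item If $Z$ is not trivial, then
$$\gamma(\cG)\le B(N)\,(N\ind\cG)^{s+1}
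\qquad\text{and}\qquad
\gamma(\cG)\le B(N)\,(N\rdim\cG)^{s+1}$$
with $s=|Z|$. One can take $s=\log|Z|$ if the Galois action on the characters of $Z$ is trivial.
\end{enumerate}
\end{theorem}

One always has $\gamma(\cG)>\frac12\ind\cG$. So, for given $N$, the least genus lies between two powers of the index. For $Z=(\ZZ/2\ZZ)^s$ with trivial Galois action, we show that the exponent $s+1$ of $\rdim\cG$ cannot be lowered below $s$. We do not know whether $B(N)$ can be replaced by a power of $N$, nor whether $s=\log|Z|$ is always enough.

\subsection{Finite gerbes and semilinear actions}\label{sub:gerbes}

Let $K^s$ be a separable closure of $K$ and $\Gamma_K$ its Galois group. The semilinear automorphisms of an object of $\cG(K^s)$ form an extension of profinite groups
$$1\to G\to E\to\Gamma_K\to1,$$
which determines $\cG$; see for instance \cite{DD}. The gerbe has a point over a finite extension $L$ exactly when this extension splits over $\Gamma_L$.

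A \emph{representation} of $E$ is a finite-dimensional $K^s$-vector space with a semilinear action of $E$ having open stabilizers. These are the vector bundles on $\cG$. Such a bundle is faithful when $G$ acts faithfully. For any representation $V$, Galois descent gives
\begin{equation}\label{eq:descent}
V^E\otimes_KK^s=V^G .
\end{equation}
In particular $V^E$ is Zariski dense in $V^G$ when $K$ is infinite.

An \emph{$E$-curve} is a smooth projective connected $K^s$-curve $X$ with a semilinear action of $E$, for which every rational function has an open stabilizer. Its \emph{kernel} is the subgroup of $G$ that acts trivially. We call $X$ \emph{faithful} if the kernel is trivial. If $X$ has genus $\ge2$ and $G\to\Aut_{K^s}(X)$ is bijective, then $E$ is the group of all semilinear automorphisms of $X$, so the gerbe of models of $X$ is $\cG$. Thus $\gamma(\cG)$ is the least genus of such an $E$-curve.

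In characteristic $p$, passing to the perfect closure of $K$ does not change $E$. A curve realizing $\cG$ over the perfect closure does so already over $K^{1/q}$, for some power $q$ of $p$. The isomorphism $x\mapsto x^q$ commutes with Galois, and it turns this curve into one realizing $\cG$ over $K$. The index is unchanged by passing to the perfect closure, and the representation dimension does not increase. \emph{So from now on $K$ is perfect}, and $K^s=\bK$.

\subsection{Strategy}

We shrink the kernel of an $E$-curve step by step, keeping track of the genus.

In section \ref{sec:constant} we make a finite group $A$ act on a curve of small genus over the prime field. As in Harbater's work \cite{Harbater}, we deform a cover of a degenerate curve over a field of Laurent series. Such degenerations are known to give geometrically irreducible components of Hurwitz spaces \cite{Fried,DE}. Here the degenerate curve lies in a fixed pencil, which lets us bound degrees and genera even under wild ramification. Taking $A=\Aut(G)$ gives an $E$-curve whose kernel is the centre of $G$.

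In section \ref{sec:wild} we remove the wild part of the centre from the kernel, using Artin--Schreier covers. In section \ref{sec:tame} we remove the tame part, using curves of eigenvectors. The link between such spectral curves and central simple algebras is classical \cite{VdB}. Together these three steps replace the complete intersections of \cite{Bragg,BL}.

In section \ref{sec:rigid} a triple cover removes the unwanted automorphisms, which completes the proofs. Section \ref{sec:lower} contains the lower bounds. The classical results that we quote and three general lemmas are collected in section \ref{sec:general}.

\section{Group actions over the prime field}\label{sec:constant}

In this section $k$ is $\QQ$ or $\FF_p$, and $A$ is a group of order $n\ge2$ with generators $a_1,\dots,a_d$. Put $d^*=d$ if $k=\QQ$, and $d^*=d\log(2d)$ otherwise.

\begin{theorem}\label{th:constant}
The group $A$ acts faithfully, over $k$, on a smooth projective geometrically connected $k$-curve whose genus lies between $2$ and $n^{cd^*}$.
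\end{theorem}

Only the upper bound matters, because we may replace $A$ by its product with the alternating group $\mathfrak A_7$. That group does not act faithfully in genus $1$, since it is not solvable. It does not act faithfully in genus $0$, since it contains $(\ZZ/2\ZZ)^2\times\ZZ/3\ZZ$.

\subsection{The construction of a surface}\label{sub:surface}

Choose a monic $h\in k[x]$ that is a product of $d+1$ distinct irreducible polynomials $h_0,\dots,h_d$. Write $\deg h=m+1$. Over $\FF_p$ there are at least $2^j/j$ monic irreducible polynomials of degree at most $j$. So in all cases we can arrange that $1\le m\le cd^*$. Put
$$\nu=n^{2m+1},\qquad\text{so that}\qquad \nu\ge8\quad\text{and}\quad 2(m+1)^2\le\nu .$$

Let $\cD\to\Aff^1=\Spec k[t]$ be the projective family of double covers of the $x$-line with equation
$$y\,(y-h(x))=t .$$
Its chart at infinity has coordinates $x'=1/x$ and $y'=y/x^{m+1}$. Each fibre has two smooth points at infinity, and we let $O$ be the section $x'=y'=0$. The affine part of the total space is the plane $\Aff^2$ with coordinates $x,y$.

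The fibre $\cD_0$ consists of two projective lines crossing at the zeros of $h$. A singular point of any other fibre satisfies $h'(x)=0$ and $2y=h(x)$, which is impossible in characteristic $2$. Hence at most $m+1$ geometric fibres are singular, and the others have genus $m$.

Let $C$ be a smooth projective geometrically connected curve of genus $m$ over some field, with rational points $O$ and $P$. Let $\Phi(C,O)$ be the Galois set of geometric isomorphism classes of pairs $(Y,o)$, where $Y\to C$ is a connected \'etale $A$-cover and $o$ is a point above $O$. Let $\Sigma(C,O,P)$ be the Galois set of such pairs together with a point above $P$. We regard both as finite \'etale schemes over the ground field. By fact (A) of section \ref{sub:facts}, they commute with field extension, and their degrees are at most $n^{2m}$ and $\nu$.

Take the trivial $A$-covers of the two components of $\cD_0$. Glue them above the zeros of $h_i$ by left multiplication by $a_i$, with $a_0=1$. This gives a geometrically connected \'etale $A$-cover of $\cD_0$, defined over $k$, with a rational point above $O$. It lifts, with its point, to $\cD_{k[[t]]}$, and the generic fibre of the lift is geometrically connected.

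We have obtained a $k((t))$-point of $\Phi(\cD_{k(t)},O)$. Its residue field $F$ satisfies
$$k(t)\subset F\subset k((t)),\qquad [F:k(t)]\le n^{2m}.$$
A pointed connected cover has no nontrivial automorphism, so our cover descends to an \'etale $A$-cover $Y\to\cD_F$. The extensions $F(Y)/F$ and $F/k$ are regular. Hence $F(Y)$ is regular over $k$. It is a separable extension of $k(x,y)$ of degree at most $\nu$.

Let $T\subset\Aff^1$ be the finite set of points where the fibre of $\cD$ is singular, or where $F(Y)/k(x,y)$ ramifies along the fibre. The normalization $H$ of $\Aff^1\setminus T$ in $F$ is \'etale over $\Aff^1\setminus T$. By purity of the branch locus, $Y$ extends to an \'etale $A$-cover
$$\cY\to\cD\times_{\Aff^1}H .$$
The morphism $\cY\to H$ is smooth and proper, so all its fibres are geometrically connected. Let $W\subset\cY$ be the part lying above $\Aff^2$. It is a geometrically irreducible surface, \'etale over $\Aff^2$, on which $A$ acts freely.

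\subsection{The genus of curves on $W$}

Let $\Omega\supset k$ be algebraically closed. Let $u,v\in\Omega[w]$ be such that $\tau=v\,(v-h(u))$ is not constant. Then $t\mapsto\tau$ embeds $k(t)$ in $\Omega(w)$. Let $W_{u,v}$ be the pull-back of $W$ by $(u,v):\Aff^1\to\Aff^2$. By construction, its generic fibre is the part of
$$\Sigma_{u,v}=\Sigma(\cD_\tau,O,(u,v))$$
that lies above $\Spec F\subset\Phi(\cD_{k(t)},O)$.

\begin{lemma}\label{lem:genus}
Suppose that $2\deg v\le e$ and $2(m+1)\deg u\le e$. Then each component of $\Sigma_{u,v}$ is the spectrum of a function field over $\Omega$ of genus at most $(m+1)e\nu$.
\end{lemma}

\begin{proof}
We prove this for every monic separable $h\in\Omega[x]$ of degree $m+1$.

In characteristic zero, fact (B) shows that $\Sigma_{u,v}$ is unramified at every $w\in\Omega$ for which $\cD_{\tau(w)}$ is smooth. Since $\deg\tau\le e$, there are at most $(m+1)e+1$ branch points. The Hurwitz formula gives the bound.

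In characteristic $p$, lift $h,u,v$ to the Witt vectors of $\Omega$, keeping their degrees and keeping $h$ monic. Let $\Omega'$ be an algebraic closure of the fraction field. Give $\Omega'(w)$ the Gauss valuation, whose residue field is $\Omega(w)$. The lifted curve with its two points has good reduction at this valuation. Let $\Sigma'$ be its Galois set.

By (B) there is an injection $\Sigma_{u,v}\to\Sigma'$ that is equivariant for the decomposition group. Let $\sigma'$ be the image of an element $\sigma$. Any element of the decomposition group that fixes $\sigma'$ also fixes $\sigma$. So the field of definition of $\sigma$ is contained in a residue field of the field of definition of $\sigma'$. The bound now follows from fact (C) and the case of characteristic zero.
\end{proof}

By Bertini's theorem (D), the inverse image in $W$ of a general line $y=\alpha x+\beta$ is geometrically irreducible. By the lemma its genus is at most
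\begin{equation}\label{eq:line}
2(m+1)^2\nu\le\nu^2 .
\end{equation}
If $k=\QQ$ we can choose the line over $k$, and theorem \ref{th:constant} follows in this case.

\subsection{The choice of a curve over $\FF_p$}

Now let $k=\FF_p$. There may be no good line over $k$, so we use a curve of larger degree.

\begin{lemma}\label{lem:T}
The set $T$ has at most $3\nu^2$ geometric points. The smooth completion of $H$ has genus at most $\nu^2$.
\end{lemma}

\begin{proof}
Take the generic line, defined over $k(\alpha,\beta)$, and let $\Omega$ be an algebraic closure of that field. Over $\Omega$, the inverse image of this line in $W$ is irreducible, of genus at most $\nu^2$ by (\ref{eq:line}). It dominates $H$, which proves the second assertion. By the Hurwitz formula it has at most $2\nu^2+2\nu$ branch points on the line.

Suppose that $F(Y)/k(x,y)$ ramifies along the fibre over a closed point $t_0$. The universal line is $\Aff^2\times\Aff^1$, with coordinates $x,y,\alpha$, and is smooth over $\Aff^2$. So the cover of the generic line ramifies where this line meets the fibre. It remains ramified over $\Omega$, because an algebraic extension of the constant field does not change inertia groups. Hence each geometric point above $t_0$ is the value of $t$ at some branch point. Adding the singular fibres, we get $|T|\le2\nu^2+2\nu+m+1\le3\nu^2$.
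\end{proof}

Put $j=\lceil6\log\nu\rceil$ and $q=p^j$, so that $q\ge\nu^6$ and $j\le3\nu$. The curve $H$ misses at most $4\nu^3$ geometric points of its completion. The Weil bound therefore gives a point $b\in H(\FF_q)$.

The curve $\cY_b$ is geometrically connected, of genus at most $\nu$, and has $2n$ points at infinity. Apply the Weil bound to its twists by the elements of $A$. For each $a\in A$ we find an affine $\FF_q$-point $(x_a,y_a)$ of $\cD_{t(b)}$ whose Frobenius class in $\cY_b$ is the class of $a$.

There are more than $n$ monic irreducible polynomials of degree $j$ over $\FF_p$. So we can choose elements $w_a\in\FF_q$, for $a\in A$, of degree $j$ and pairwise not conjugate. By the Chinese remainder theorem, there are $u,v\in\FF_p[w]$, of any prescribed degrees $\ge nj$, such that
$$u(w_a)=x_a,\qquad v(w_a)=y_a\qquad(a\in A).$$
Take a prime $\ell$ between $4\nu^3$ and $8\nu^3$. Write $\ell=(m+1)i_1+i_2$ with $nj\le i_2\le nj+m$. Since $(m+2)(nj+m)<4\nu^3$, we have $i_1>i_2$. We choose $\deg u=i_1$ and $\deg v=i_2$. Then $\deg\tau=\ell$.

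Let $H'$ be the pull-back of $H$ by $\tau:\Aff^1\to\Aff^1$. It is \'etale over the $w$-line. It is geometrically irreducible, because $F$ is regular over $k$ and $[F:k(t)]$ is prime to $\ell$. The curve $W_{u,v}$ is an \'etale $A$-cover of $H'$, and its Frobenius class at $(b,w_a)\in H'(\FF_q)$ is the class of $a$.

A subgroup of $A$ that meets every conjugacy class is $A$ itself. So $W_{u,v}$ is connected over $\FF_q$. It has an $\FF_q$-point above $(b,w_1)$, so it is geometrically connected. Lemma \ref{lem:genus}, with $e=2\ell$, bounds its genus by $16\nu^5$. This proves theorem \ref{th:constant}.

\begin{corollary}\label{cor:start}
Let $k$ be the prime field of $K$ and let $\varphi:E\to A$ be a continuous homomorphism. There is an $E$-curve with kernel $G\cap\ker\varphi$ whose genus lies between $2$ and $n^{cd^*}$.
\end{corollary}

\begin{proof}
Take $C\otimes_k\bK$, where $C$ is given by theorem \ref{th:constant}. Let $E$ act on $C$ through $\varphi$ and on $\bK$ through $\Gamma_K$.
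\end{proof}

\section{The wild part of the centre}\label{sec:wild}

In this section $K$ is an infinite perfect field of characteristic $p>0$.

\begin{theorem}\label{th:wild}
Let $X$ be an $E$-curve of genus $g\ge2$ whose kernel $M$ is an abelian $p$-group. There is a faithful $E$-curve of genus $g'\ge2$ with $g'+N\le|M|^c(g+N)$.
\end{theorem}

By applying the theorem in turn to the groups $E/p^iM$, we may assume that $M$ is nontrivial and killed by $p$.

\subsection{The construction of the cover}

Put $\cL=\bK(X)$ and $Q=G/M$. Lemma \ref{lem:divisor} gives an effective $E$-invariant divisor $\Delta$ of degree at most $4g+2N$, and a function $\theta\in L(\Delta)$ with $\Tr_Q\theta=1$. Consider the representations
$$W_j=M\otimes_{\FF_p}L(j\Delta)\qquad(j\ge0)$$
of $E/M$, where the action on $M$ is by conjugation.

\begin{lemma}\label{lem:vanish}
For $i>0$, the map $H^i(E/M,W_j)\to H^i(E/M,W_{j+1})$ is zero.
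\end{lemma}

\begin{proof}
The inclusion $W_j\to W_{j+1}$ is the sum of the $Q$-conjugates of multiplication by $\theta$. So it induces zero on $H^i(Q,-)$. Semilinear representations of $\Gamma_K$ have no higher cohomology. Hence $H^i(E/M,W_j)=H^i(Q,W_j)^{\Gamma_K}$ by the Hochschild--Serre spectral sequence.
\end{proof}

We have $M\subset W_0$. By the lemma, the class of the extension $E$ in $H^2(E/M,M)$ dies in $H^2(E/M,W_1)$. So the inclusion $M\to W_1$ extends to a continuous cocycle $a:E\to W_1$.

Let $\wp$ denote both the map $f\mapsto f^p-f$ on $\cL$ and the induced map on $M\otimes\cL$. The cocycle $\wp a$ vanishes on $M$, so it is a cocycle of $E/M$ with values in $W_p$. By the lemma again, there is $b\in W_{p+1}$ such that
$$\wp a(e)=e(b)-b\qquad(e\in E).$$
We are free to add to $b$ any element of $W_1^E$.

\begin{lemma}
One can choose $b$ so that $\lambda(b)\notin\wp\cL$ for every nonzero $\lambda\in\Hom(M,\FF_p)$.
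\end{lemma}

\begin{proof}
Put $\Theta=(p+1)\Delta$. The group $\wp\cL\cap L(\Theta)=\wp L(\lfloor\Theta/p\rfloor)$ is Zariski closed in $L(\Theta)$, being the image of a homomorphism of algebraic groups. So for given $\lambda$, the $b_0\in W_1^G$ with $\lambda(b+b_0)\in\wp\cL$ form a closed subset of $W_1^G$.

If this subset were everything, the $\bK$-vector space $\lambda(W_1^G)$ would lie in $\wp\cL$. This space contains a nonconstant function, by lemma \ref{lem:divisor}(2), and that contradicts lemma \ref{lem:AS}. We conclude because $W_1^E$ is dense in $W_1^G$.
\end{proof}

For such a $b$, the equation $\wp y=b$ defines a field extension $\cL'/\cL$ with Galois group $M$, where $y\in M\otimes\cL'$. Extend the action of $E$ to $\cL'$ by the rule $e(y)=y+a(e)$. This respects the equation, and it is an action because $a$ is a cocycle. The subgroup $M$ acts by translations. So $\cL'$ is the function field of a faithful $E$-curve.

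\subsection{The genus}

Each subextension of degree $p$ has conductor at most $2\Theta$. The conductor--discriminant formula gives
$$2g'-2\le|M|\,\bigl(2g-2+2(p+1)\deg\Delta\bigr).$$
Since $2\le p\le|M|$, theorem \ref{th:wild} follows.

\section{The tame part of the centre}\label{sec:tame}

In this section $K$ is an infinite perfect field, and the group $Z$ of theorem \ref{th:gerbes} is nontrivial, of exponent $\varepsilon$. A representation $V$ of $E$ is the sum of its weight spaces $V_\chi$, for $\chi\in\Hom(Z,\bK^*)$. The group $E$ permutes these spaces, and $G$ preserves each of them.

\begin{theorem}\label{th:tame}
Let $X$ be an $E$-curve of genus $g\ge2$ with kernel $Z$. Let $V$ be a representation of $E$ of dimension $r$, whose set of weights $S$ generates $\Hom(Z,\bK^*)$. Put $r_\chi=\dim V_\chi$. There is a faithful $E$-curve whose genus lies between $2$ and
$$c\,(g+N)\,\varepsilon r\prod_{\chi\in S}\varepsilon r_\chi .$$
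\end{theorem}

\subsection{The construction of the curve}

Consider the representation
$$R=\bigoplus_{\chi\in S}\bigl(\End V_\chi\oplus\Sym^\varepsilon(V_\chi^*)\bigr),$$
on which $Z$ acts trivially. Write its elements as $(a_\chi,b_\chi)_\chi$. Let $R^\circ$ be the open set where each $a_\chi$ has distinct eigenvalues and $b_\chi$ vanishes at no eigenvector of $a_\chi$. Let $\widetilde R\subset R^\circ\times V$ be defined by the conditions
$$v_\chi\text{ is an eigenvector of }a_\chi,\qquad b_\chi(v_\chi)=1\qquad(\chi\in S).$$
The map $\widetilde R\to R^\circ$ is finite \'etale of degree $\delta=\prod\varepsilon r_\chi$. The variety $\widetilde R$ is irreducible, because it is open in a bundle of affine spaces over $\prod(V_\chi\setminus0)$.

Take $\Delta$ and $U\subset X$ as in lemma \ref{lem:divisor}, and put $P=(R\otimes L(\Delta))^G$. An element $f\in P$ is a $G$-equivariant morphism $U\to R$. Put $Y_f=U\times_R\widetilde R$.

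\begin{lemma}
For $f$ in a dense open subset of $P$, the curve $Y_f$ is irreducible.
\end{lemma}

\begin{proof}
Let $I\to P$ be the family of the curves $Y_f$. Then $I\times_PI$ is \'etale over $U\times U\times P$. So the part of $I\times_PI$ where the two points of $U$ lie in distinct $G$-orbits is dense.

By lemma \ref{lem:divisor}(2), this part is a bundle of affine spaces over the product of $\widetilde R\times\widetilde R$ with a nonempty open subset of $U\times U$. Hence $I\times_PI$ is irreducible. The generic fibre of $I\to P$ is thus smooth with irreducible square, so it is geometrically irreducible. The same then holds for a general fibre.
\end{proof}

By (\ref{eq:descent}) we can choose such an $f$ invariant under $E$. Then $E$ acts on $Y_f\subset U\times V$, and an element $z\in Z$ multiplies $v_\chi$ by $\chi(z)$. As $S$ generates the character group, the smooth completion $Y$ of $Y_f$ is a faithful $E$-curve. It has degree $\delta$ over $X$.

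\subsection{The genus}

For a separable cover $X'\to X$, let $\rho(X')$ be the degree of its different divided by the degree of the cover. This quantity is subadditive under composita. The curve $Y$ is the compositum of the covers $Y_\chi$ obtained by adjoining the coordinates of $v_\chi$.

Let $X_\chi$ be the intermediate cover obtained by adjoining the eigenvalue $\lambda$ of $a_\chi$. It has degree $r_\chi$. The discriminant of the characteristic polynomial of $a_\chi$ is a nonzero section of $\mathcal O(r_\chi(r_\chi-1)\Delta)$. Hence $\rho(X_\chi)\le r_\chi\deg\Delta$.

Let $v_0$ be a nonzero column of the adjugate matrix of $\lambda-a_\chi$. It is an eigenvector, and its poles are bounded by the pull-back of $(r_\chi-1)\Delta$. So the function $b_\chi(v_0)$ on $X_\chi$ has degree at most $\varepsilon r_\chi^2\deg\Delta$. The cover $Y_\chi\to X_\chi$ extracts an $\varepsilon$-th root of this function. It is tame, with at most $2\varepsilon r_\chi^2\deg\Delta$ branch points. Hence $\rho(Y_\chi)\le3\varepsilon r_\chi\deg\Delta$, and
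$$2g(Y)-2\le\delta\,(2g-2+3\varepsilon r\deg\Delta).$$
This proves theorem \ref{th:tame}.

\subsection{Representations and the index}

\begin{lemma}\label{lem:index}
For each character $\chi$ of $Z$ there is a representation $V$ of $E$ whose weights form the orbit of $\chi$, and such that $|Z|\dim V_\chi\le N\ind\cG$.
\end{lemma}

\begin{proof}
Suppose that $E$ splits over $\Gamma_L$, and let $E_L\subset E$ be the image of a section. The representation $\bK[E/E_L]$ is a free $\bK[G]$-module of rank $[L:K]$. In particular, some simple representation $V$ of $E$ has $\chi$ as a weight, and its weights form one orbit.

The socle of $V$ as a $\bK[G]$-module is $E$-stable. So $V$ is semisimple over $\bK[G]$. Its simple constituents form one $E$-orbit and have a common multiplicity $\mu$. Let $\omega$ be one of them. Any simple representation $V'$ of $E$ that contains $\omega$ is isomorphic to $V$, by (\ref{eq:descent}) applied to $\Hom(V,V')$. Hence $\mu$ divides the multiplicity of $\omega$ as a composition factor of any representation of $E$.

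Let $m_\omega$ be the multiplicity of $\omega$ in $\bK[G]$. Then $\mu$ divides $m_\omega[L:K]$ for every $L$ as above. So $\mu\le m_\omega\ind\cG$. Multiply by $\dim\omega$ and sum over the constituents of weight $\chi$. This gives $\dim V_\chi\le\dim\bK[G]_\chi\cdot\ind\cG$, and $\dim\bK[G]_\chi=N/|Z|$.
\end{proof}

\section{Removal of the extra automorphisms}\label{sec:rigid}

In this section $K$ is any perfect field. The use of the Castelnuovo--Severi inequality to control automorphisms goes back at least to \cite{MV}. Like Couveignes and Hallouin \cite[\S2]{CH}, we pull back a non-Galois cover of prime degree that is defined over $K$, so that the descent obstruction is unchanged. What we need in addition is that the genus grows only linearly.

\begin{theorem}\label{th:rigid}
If there is a faithful $E$-curve $X$ of genus $g\ge2$, then $\gamma(\cG)\le cNg$.
\end{theorem}

\subsection{A triple cover}

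Let $\pi:X\to D=X/G$ be the quotient map. The action of $E/G=\Gamma_K$ descends $D$ to $K$. Let $u\in K(D)$ be given by lemma \ref{lem:function}, and let $\Pi$ be its polar divisor. Define $f:X'\to X$ by
$$z^2(z-1)=u .$$
This equation is separable in every characteristic. The poles of $u$ on $X$ are simple, so $f$ is totally ramified above them, and $X'$ is connected. We make $X'$ an $E$-curve by letting $E$ fix $z$.

No polynomial $z^2(z-1)-a$ with $a\in\bK$ has a triple root. So $\pi^{-1}(\Pi)$ is exactly the set of points above which $f$ is totally ramified. Above a simple zero of $u$ the ramification indices are $1$ and $2$. So $f$ is not Galois, and therefore it has no nontrivial automorphism.

Let $g'$ be the genus of $X'$. We have $7g\le\deg\Pi\le cg$. The Hurwitz formula gives a lower bound for $g'$, and inequality (E), applied to $f$ and $z$, gives an upper bound:
$$6g+4<3g-2+\deg\Pi\le g'\le3g+2N\deg\Pi\le cNg .$$

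Let $\alpha$ be an automorphism of $X'$. The maps $f$ and $f\circ\alpha$ define two subfields of index $3$ in $\bK(X')$. If they were distinct they would generate $\bK(X')$, and (E) would give $g'\le6g+4$. So $\alpha$ induces an automorphism $\beta$ of $X$. This automorphism preserves $\pi^{-1}(\Pi)$, so it lies in $G$ by the choice of $u$. Then $\beta^{-1}\alpha$ is an automorphism of $f$, hence trivial. Thus $\Aut(X')=G$, which proves theorem \ref{th:rigid}.

\subsection{Proof of the main theorems}

Theorem \ref{th:groups} follows from corollary \ref{cor:start} and theorem \ref{th:rigid}, applied to the projection $E=G\times\Gamma_K\to G$. The subgroup $\Gamma_K$ descends the resulting curve and its automorphisms to $K$.

We turn to theorem \ref{th:gerbes}. A group of order $n$ is generated by at most $\log n$ elements. So the holomorph $A=G\rtimes\Aut(G)$ has order at most $2^{(\log2N)^2}$, and is generated by at most $(\log2N)^2$ elements. (If $N=1$, use $A=\ZZ/2\ZZ$ instead.) For this $A$, the bound of corollary \ref{cor:start} is of the form $B(N)$.

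If $\cG$ has a $K$-point, then $E=G\rtimes\Gamma_K$, and the natural map $E\to A$ is injective on $G$. Theorem \ref{th:rigid} gives $\gamma(\cG)\le B(N)$. This covers all gerbes over finite fields, so we now assume that $K$ is infinite.

Conjugation gives a map $E\to\Aut(G)\subset A$. We obtain an $E$-curve of genus at most $B(N)$ whose kernel is the centre of $G$. In positive characteristic, apply theorem \ref{th:wild} to $E/Z$. In all cases we get an $E$-curve with kernel $Z$, of genus at most $B(N)$ after increasing $c$. If $Z$ is trivial, theorem \ref{th:rigid} finishes the proof of assertion~1.

Otherwise we first apply theorem \ref{th:tame}, with one of two choices of $V$.
\begin{itemize}
\item Take a faithful representation of dimension $\rdim\cG$, and let $S$ be its set of weights. Then $\varepsilon r_\chi\le\varepsilon r\le N\rdim\cG$.
\item Let $S$ be the set of all characters of $Z$, and take the sum of the representations of lemma \ref{lem:index}, one for each orbit. Then $\varepsilon r_\chi\le N\ind\cG$ and $\varepsilon r\le N^2\ind\cG$.
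\end{itemize}
In both cases $|S|\le|Z|$. If $E$ fixes the characters of $Z$, we can keep only the weight spaces of a minimal generating subset of $S$, and then $|S|\le\log|Z|$. Theorem \ref{th:rigid} now gives assertion~2.

\begin{corollary}
Let $\cG$ be a gerbe, over any field, whose inertia group is a nonabelian simple group of order $N$. Then $\gamma(\cG)\le N^c$.
\end{corollary}

\begin{proof}
The map $E\to\Aut(G)$ is injective on $G$. As $G$ has two generators, $|\Aut(G)|\le N^2$. The group $\Aut(G)$ is almost simple, so it has three generators \cite{DVL}. Apply corollary \ref{cor:start} and theorem \ref{th:rigid}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}
\begin{enumerate}
\item Every finite gerbe satisfies $\gamma(\cG)>\frac12\ind\cG$.
\item Let $s\ge1$ and let $m$ be a power of $2$. Over a suitable field there is a gerbe banded by the constant group $(\ZZ/2\ZZ)^s$ with $\rdim\cG\le sm$ and $\gamma(\cG)>m^s/2$.
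\item For each prime $\ell\ge5$ there is a gerbe of order $\ell$ over $\CC((t))$ that has a rational point and satisfies $\gamma(\cG)\ge\ell\,(\phi(\ell-1)-2)/2$, where $\phi$ is Euler's function.
\end{enumerate}
\end{theorem}

So the exponent of $\rdim\cG$ in theorem \ref{th:gerbes} must be at least $\log N$ when $N$ is a power of $2$. Moreover $B(N)$ cannot be replaced by $O(N^a)$ with $a<2$.

\begin{proof}
Let $X$ be a faithful $E$-curve of genus $g\ge2$, and let $D=X/G$.

1. The curve $D$ has a $K$-rational divisor of degree $2g-2$; see section \ref{sub:invariant}. We can move it away from the branch locus. A closed point of $D$ outside the branch locus gives a point of $\cG$ over its residue field. So $\ind\cG$ divides $2g-2$.

2. Let $A_1,\dots,A_s$ be tensor products of quaternion algebras, each $A_i$ of degree $m$, all the entries being independent variables over $\CC$. Let $\cG$ be the product of the corresponding $\mu_2$-gerbes. Each factor has a faithful bundle of rank $m$. A field over which $\cG$ has a point splits $A_1\otimes\dots\otimes A_s$, which is a division algebra of degree $m^s$. So $m^s$ divides $\ind\cG$.

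3. Take $E=\ZZ/\ell\ZZ\rtimes\Gamma_K$, where a topological generator $\sigma$ of $\Gamma_K$ acts by a primitive root modulo $\ell$. Then $E$ permutes the faithful characters of $G$ transitively.

If $G$ fixes a point of $X$, it acts on the tangent line there by a faithful character. So it fixes at least $\ell-1$ points. The Hurwitz formula gives $g\ge(\ell-1)(\ell-3)/2$, which is enough.

Otherwise $X\to D$ is \'etale, and $\sigma$ has an eigenvalue of order $\ell-1$ on $H^1(D_{\bK},\FF_\ell)$. Its characteristic polynomial on $H^1(D_{\bK},\QQ_\ell)$ is a product of cyclotomic polynomials \cite[IX, \S\S3--4]{SGA7}. Hence $2g(D)\ge\phi(\ell-1)$, and we conclude from $g-1=\ell\,(g(D)-1)$.
\end{proof}

\section{Auxiliary results}\label{sec:general}

\subsection{On curves and their covers}\label{sub:facts}

We have used the following classical facts.

\begin{itemize}
\item[(A)] The fundamental group of a smooth projective curve of genus $m$ over an algebraically closed field is topologically generated by $2m$ elements. It does not change under extension of algebraically closed fields \cite[X]{SGA1}.

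\item[(B)] Consider a smooth proper curve with geometrically connected fibres over a valuation ring. The specialization map between the geometric fundamental groups is surjective, and it is bijective in residue characteristic zero \cite[X]{SGA1}. So, given two sections, lifting covers defines an injection from the set $\Sigma$ of the special fibre to that of the generic fibre. This injection is equivariant for the decomposition group, and it is bijective in residue characteristic zero.

\item[(C)] Let $\Omega'$ be an algebraically closed valued field and $F'$ a finite extension of $\Omega'(w)$. For any extension of the Gauss valuation to $F'$, the genus of the residue field is at most the genus of $F'$ \cite{Matignon}.

\item[(D)] If a geometrically irreducible variety maps dominantly to $\Aff^2$, then the inverse image of a general line is geometrically irreducible \cite[Th\'eor\`eme 6.3]{Jouanolou}.

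\item[(E)] If a function field is generated by two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$ \cite[Theorem 3.11.3]{StiBook}.

\item[(F)] A curve of genus $g\ge2$ has at most $cg^4$ automorphisms \cite{Sti}.
\end{itemize}

\begin{lemma}\label{lem:AS}
Let $f$ be a nonconstant function on a smooth projective $\bK$-curve $X$ in characteristic $p$. Then the line $\bK f$ is not contained in $\wp\bK(X)$.
\end{lemma}

\begin{proof}
Expand $f=\sum f_it^{-i}$ at a pole. Suppose that $\alpha f\in\wp\bK((t))$. Then for every $i>0$ prime to $p$, the sum $\sum_{j\ge0}(\alpha f_{p^ji})^{1/p^j}$ telescopes to zero. For a suitable $i$, this sum is a nonzero polynomial in some $p$-power root of $\alpha$. So it does not vanish for all $\alpha\in\bK$.
\end{proof}

\subsection{On invariant divisors}\label{sub:invariant}

Let $X$ be an $E$-curve of genus $g\ge2$. Let $Q$ be the image of $G$ in $\Aut(X)$, and let $\pi:X\to D=X/Q$ be the quotient map. The curve $D$ descends to $K$, and its genus is at most $g$. The pull-back of a nonzero $K$-rational differential on $D$ has an $E$-invariant divisor $\kappa$ of degree $2g-2$. The divisor $\pi_*\kappa$ is $K$-rational, of the same degree.

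\begin{lemma}\label{lem:divisor}
There is an effective $E$-invariant divisor $\Delta$, with $2g+2N\le\deg\Delta\le4g+2N$, that has the following properties.
\begin{enumerate}
\item Some $\theta\in L(\Delta)$ satisfies $\Tr_Q\theta=1$.
\item Let $U$ be the set of points outside $\Delta$ with trivial stabilizer in $Q$. Let $R$ be a $\bK[Q]$-module, and let $x,x'\in U$ lie in distinct orbits. Then evaluation at $x$ and $x'$ maps $(R\otimes L(\Delta))^Q$ onto $R\times R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a multiple $\Delta$ of $\kappa$ whose degree lies in the given range. By Riemann--Roch, functions in $L(\Delta)$ take arbitrary values at any $2N$ points outside the support of $\Delta$. So $\Tr_QL(\Delta)$ is not zero. By (\ref{eq:descent}) it contains a nonzero $E$-invariant function $f_0=\Tr_Qf$. Replace $\Delta$ by $\Delta+\operatorname{div}f_0$ and put $\theta=f/f_0$. Then $1=\Tr_Q\theta$ lies in $L(\Delta)$, so $\Delta$ is effective.

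For the second property, choose $f\in L(\Delta)$ equal to $1$ at $x$ and to $0$ at the other points of the two orbits. For $a\in R$, the element $\Tr_Q(a\otimes f)$ takes the value $a$ at $x$ and $0$ at $x'$. The same argument applies with $x$ and $x'$ exchanged.
\end{proof}

\begin{lemma}\label{lem:function}
Suppose that $X$ is faithful. There is a function $u\in K(D)$ such that:
\begin{itemize}
\item its polar divisor $\Pi$ is reduced, avoids the branch locus of $\pi$, and satisfies $7g\le\deg\Pi\le cg$;
\item it has a simple zero outside the branch locus;
\item every automorphism of $X$ that preserves $\pi^{-1}(\Pi)$ lies in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\pi\circ\beta\ne\pi$ for every $\beta$ in the finite set $\Aut(X)\setminus G$.

Suppose first that $K$ is infinite. Take the complete linear system of a multiple of $\pi_*\kappa$ whose degree lies between $7g$ and $9g$. It is very ample. Given $\beta\notin G$, choose $x$ with $\pi(\beta x)\ne\pi(x)$. Some member of the system contains $\pi(x)$ but not $\pi(\beta x)$. So the members whose pull-back is $\beta$-invariant form a proper closed subset. We take for $u$ a function whose divisor is the difference of two general $K$-rational members.

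Suppose now that $K=\FF_q$, and let $\mathrm{Fr}$ be the Frobenius endomorphism of $D$. Call a point $y\in D(\bK)$ of degree $e$ \emph{bad} if some $\beta\notin G$ preserves the inverse image of its Galois orbit. For $x$ above such a point, there is an $i$ with $0\le i\le e/2$ such that
$$\pi(\beta x)=\mathrm{Fr}^i\pi(x)\qquad\text{or}\qquad\mathrm{Fr}^i\pi(\beta x)=\pi(x).$$
Each equation compares two morphisms $f_1,f_2:X\to D$ of degree at most $Nq^{e/2}$. They are distinct: for $i=0$ because $\beta\notin G$, and for $i>0$ because their degrees differ.

Some function $\psi$ on $D_{\bK}$ of degree at most $2g+1$ satisfies $\psi f_1\ne\psi f_2$. A point where $f_1$ and $f_2$ agree is a zero of $\psi f_1-\psi f_2$ or a pole of $\psi f_1$. So the number of bad points of degree $e$ is at most
$$|\Aut(X)|\,(e+2)\cdot3(2g+1)Nq^{e/2}.$$

By (F), $N\le|\Aut(X)|\le cg^4$. There are at most $2g+2N$ branch points. By the Weil bound, at least $q^e-(6g+4)q^{e/2}$ points of $D$ have degree exactly $e$. Hence there is an absolute integer $c_1$ such that, for every $e\ge c_1g$, some closed point of degree $e$ is neither bad nor a branch point.

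Choose two such closed points, $\Pi'$ of degree $c_1g$ and $\Pi$ of degree $2c_1g+7g$. By Riemann--Roch there is a function $u$ in $L(\Pi-\Pi')$ that is not in $L(\Pi-2\Pi')$. It has a simple zero at $\Pi'$. So it is not constant, and its polar divisor is $\Pi$.
\end{proof}

\end{document}
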